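\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[A short proof for analytic twists of $\rm GL_2\times GL_2$ forms]
{A short proof of the bound for analytic twists of $\rm GL_2\times GL_2$ automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Sun and Zhang proved that, for two cusp forms $f,g$ on the full modular group and a logarithmic or power phase $\varphi$,
\[
\sum_{n}\lambda_f(n)\lambda_g(n)e\big(t\varphi(n/X)\big)V(n/X)\ll t^{2/5}X^{3/4+\varepsilon}
\qquad (t^{8/5}<X<t^{12/5}).
\]
We give a short proof of their theorem, under slightly weaker hypotheses. We write each coefficient $\lambda_f(n)$ as a short sum of Kloosterman sums, apply Voronoi summation to $\lambda_g$, and finish with Cauchy's inequality and van der Corput's second derivative test. No stationary phase expansion and no bound towards the Ramanujan conjecture is needed.
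\end{abstract}

\maketitle

\section{Introduction}

Several questions about an automorphic $L$-function with coefficients $a_n$ lead to sums
\[
\sum_{n\ge1}a_n\,e\Big(t\varphi\Big(\frac nX\Big)\Big)V\Big(\frac nX\Big),
\qquad e(x)=e^{2\pi ix},
\]
with a smooth weight $V$ and large parameters $t$ and $X$. Logarithmic phases govern the size of the $L$-function on the critical line, and power phases govern the error term in the summatory function of $a_n$. For $\rm GL_2$ such sums were estimated by Jutila \cite{Jut}, and later by Aggarwal, Holowinsky, Lin and Qi \cite{AHLQ}. In higher degree much of the progress follows Munshi's use of the $\delta$-method \cite{Mun}; see Lin and Sun \cite{LS} for $\rm GL_3\times GL_2$.

We are concerned with $\rm GL_2\times GL_2$. Fix cusp forms $f$ and $g$ for $\rm SL_2(\mathbb Z)$, each holomorphic or Maass. Write $\lambda_f(n)$ and $\lambda_g(n)$ for their normalized Fourier coefficients, and put
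\[
S(X,t)=\sum_{n\ge1}\lambda_f(n)\lambda_g(n)\,e\Big(t\varphi\Big(\frac nX\Big)\Big)V\Big(\frac nX\Big).
\]
Acharya, Sharma and Singh \cite{ASS} treated the logarithmic phase and obtained $L(1/2+it,f\otimes g)\ll t^{15/16+\varepsilon}$. Huang, Sun and Zhang \cite{HSZ} sharpened the method and extended it to power phases. We give a simpler proof of their main result, in the following form.

\begin{theorem}\label{main}
Let $\varphi(x)$ be $\alpha\log x$ or $\alpha x^\beta$, with real $\alpha\ne0$ and $\beta\notin\{0,1/2,3/4\}$. Suppose that $V\in\mathcal C_c^\infty(1,2)$ satisfies $\Var(V)\ll1$ and $V^{(j)}\ll_j\Delta^j$ for all $j\ge0$, where $1\le\Delta\ll t^{1-\varepsilon}$. If $t^{8/5}<X<t^{12/5}$, then
\[
S(X,t)\ll_{f,g,\varphi,\varepsilon}t^{2/5}X^{3/4+\varepsilon}.
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{HSZ} has the same bound and the same range of $X$, with the further restrictions $0<\beta<1$ and $\Delta\ll t^{1/2-\varepsilon}$. The applications given there, such as $L(1/2+it,f\otimes g)\ll t^{9/10+\varepsilon}$, use only the statement of the theorem, and we do not repeat them.
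\end{remark}

\begin{remark}
Blomer, Jana and Nelson \cite{BJN} proved the stronger bound $L(1/2+it,f\otimes g)\ll t^{2/3+\varepsilon}$ by much deeper means. For a power phase, Mellin inversion turns this into $S(X,t)\ll t^{7/6}X^{1/2+\varepsilon}$, which is weaker than Theorem \ref{main} throughout its range.
\end{remark}

We keep the general plan of \cite{ASS} and \cite{HSZ}: a $\delta$-symbol, one Voronoi summation for each form, and Cauchy's inequality in the longer dual variable. The size of the moduli and their division into small and large ones also come from \cite{HSZ}. What we remove is most of the analysis. The proof in \cite{HSZ} decomposes four variables dyadically, makes three stationary phase evaluations, and expands the last phase in a Taylor series of arbitrary length. It then applies Poisson summation and studies a fourth integral, separately for zero and nonzero frequencies. Two changes replace these steps.

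First, we apply the $\delta$-symbol to the single number $\lambda_f(n)$, and we use it as an identity about divisors, without a Fourier integral. The result is Lemma \ref{expansion}, which writes $\lambda_f(n)$ as a sum of Kloosterman sums with non-oscillating weights, uniformly in all ranges. Its phase comes from a linear change of variable. The divisor identity is due to Duke, Friedlander and Iwaniec \cite{DFI}. We use a variant of the form given to it by Leung \cite{Leu1}, \cite[Lemma 3.1]{Leu2}, who observed that it eases the analysis of integrals; that form was applied to $\rm GL_2\times GL_2$ in the level aspect in \cite{AKKLLY}. An expression of the same shape as Lemma \ref{expansion} occurs in \cite[\S4]{AHLQ}, with prime moduli, a dual sum longer than the original sum, and an error term that is not negligible.

Second, we never evaluate the one remaining integral. An integration by parts shows that it is an explicit exponential times a function of bounded variation (Lemma \ref{integral}). This is all that van der Corput's test requires.

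Section \ref{outline} explains the exponents, and Section \ref{prelim} lists the classical facts that we use. The theorem is proved in Section \ref{proof}, except for Lemma \ref{integral}, whose proof is in Section \ref{integrals}.

\medskip\noindent
{\bf Notation.} The small constant $\varepsilon>0$ and the large constant $A>0$ may change from line to line. A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for every $A$. Implied constants may depend on $f,g,\varphi,\varepsilon,A$ and the constants in the hypotheses on $V$. A smooth function on $[1/2,2]$ is \emph{flat} if its $j$-th derivative is $O_j(1)$ for every $j\ge0$, uniformly in all other parameters. We write $S(n,r;q)$ for the Kloosterman sum.

\section{Outline of the proof}\label{outline}

This section is only a guide and is not used later. Let $K<t$ be a parameter and $Q=(X/K)^{1/2}$. For $n\asymp X$, Lemma \ref{expansion} says roughly that
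\[
\lambda_f(n)\approx\sum_{q\le Q}\sum_{r\le K}\frac{\lambda_f(r)}{\sqrt r}\,\frac{S(n,r;q)}{q}\,e\Big(\pm\frac{2\sqrt{nr}}q\Big).
\]
Insert this in $S(X,t)$ and apply Voronoi summation to $\lambda_g(n)$. For $q\asymp Q$ the dual variable has size $m\asymp t^2/K$. The Kloosterman sum becomes a Ramanujan sum, which essentially imposes $m\equiv r\bmod q$. A trivial estimate at this point gives $tX^{1/2}$.

For fixed $q$, a residue class contains about $K/Q$ values of $r$ and $t^2/(KQ)$ values of $m$. After Cauchy's inequality, the terms $r_1\ne r_2$ give sums over $m$ whose phase has size at most about $K$. This phase is nearly proportional to
\[
(\sqrt{r_1}-\sqrt{r_2})\,m^{1/(4\beta-2)},
\]
with $\beta=0$ for the logarithm. It is nonlinear because $\beta\ne3/4$, so the second derivative test bounds a typical sum by $K^{1/2}$. We arrive at
\[
tX^{1/2}\Big(\frac QK+\frac{K^{1/2}}{t^2/(KQ)}\Big)^{1/2},
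\]
which is of order $t^{2/5}X^{3/4}$ when $K=t^{4/5}$.

\section{Preliminaries}\label{prelim}

\subsection{Cusp forms for $\rm GL_2$}
Since $S(X,t)$ is bilinear in $f$ and $g$, we may assume that both are Hecke eigenforms with first coefficient $1$. Their coefficients are then real. We need two facts about such a form. The first is the mean square bound (\cite[Theorem 5.1]{Iw1}, \cite[Theorem 3.2]{Iw2})
\begin{equation}\label{RS}
\sum_{n\le x}|\lambda_f(n)|^2\ll x .
\end{equation}

The second is Voronoi's formula \cite[Theorem A.4]{KMV}. If $f$ is holomorphic of weight $\kappa$, let $\mathcal J_f(z)=2\pi i^\kappa J_{\kappa-1}(2\pi z)$ and $\mathcal K_f=0$. If $f$ is a Maass form of eigenvalue $1/4+\nu^2$ and parity $\epsilon_f$, let
\[
\mathcal J_f(z)=\frac{-\pi}{\sin(\pi i\nu)}\big(J_{2i\nu}(2\pi z)-J_{-2i\nu}(2\pi z)\big),
\qquad
\mathcal K_f(z)=4\epsilon_f\cosh(\pi\nu)K_{2i\nu}(2\pi z).
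\]

\begin{lemma}\label{voronoi}
For $h\in\mathcal C_c^\infty(0,\infty)$ and $a\bar a\equiv1\bmod q$,
\begin{align*}
\sum_{n\ge1}\lambda_f(n)e\Big(\frac{an}q\Big)h(n)
={}&\frac1q\sum_{r\ge1}\lambda_f(r)e\Big(-\frac{\bar ar}q\Big)\int_0^\infty h(x)\mathcal J_f\Big(\frac{2\sqrt{rx}}q\Big)\dd x\\
&+\frac1q\sum_{r\ge1}\lambda_f(r)e\Big(\frac{\bar ar}q\Big)\int_0^\infty h(x)\mathcal K_f\Big(\frac{2\sqrt{rx}}q\Big)\dd x .
\end{align*}
\end{lemma}

For $z\ge1$, Hankel's formulas \cite[Chapter VII]{Wat} give $\mathcal K_f(z)\ll e^{-z}$ and
\begin{equation}\label{bessel}
\mathcal J_f(z)=z^{-1/2}\sum_\pm B_f^\pm(z)e(\pm z),
\qquad z^j\frac{\mathrm d^j}{\mathrm dz^j}B_f^\pm(z)\ll_j1 .
\end{equation}
We only use Lemma \ref{voronoi} with $q\le X^{1/3}$ and with $h$ bounded and supported in $[X/8,8X]$. The terms with $\mathcal K_f$ are then negligible.

\subsection{Estimates for exponential integrals and sums}

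\begin{lemma}\label{tests}
Let $u$ and $\phi$ be smooth on a compact interval $J$, with $\phi$ real. Put $\|u\|=\sup|u|+\Var(u)$, and let $\Lambda>0$.
\begin{enumerate}
\item Suppose that $|J|\ll1$ and that $u$ is supported in the interior of $J$. If $|\phi'|\gg1$ and $u^{(j)},\phi^{(j+2)}\ll_j1$ for all $j\ge0$, then $\int_Ju\,e(T\phi)\ll(1+|T|)^{-A}$ for real $T$.
\item If $|\phi''|\ge\Lambda$, then $\int_Ju\,e(\phi)\ll\|u\|\Lambda^{-1/2}$.
\item If $|\phi''|\asymp\Lambda$, then $\sum_{n\in J}u(n)e(\phi(n))\ll\|u\|\big(|J|\Lambda^{1/2}+\Lambda^{-1/2}\big)$.
\end{enumerate}
\end{lemma}

Part (1) is repeated integration by parts. Parts (2) and (3) are the second derivative tests \cite[Lemma 4.4 and Theorem 5.9]{Tit}, combined with partial integration and partial summation.

\section{Proof of the main theorem}\label{proof}

We may assume that $t$ is large. Put
\[
K=t^{4/5},\qquad Q=(X/K)^{1/2},\qquad R=X^\varepsilon K .
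\]
The hypothesis on $X$ reads $K^2<X<K^3$, so that $K^{1/2}<Q<X^{1/3}<K$.

\subsection{Expanding a Fourier coefficient}

\begin{lemma}\label{expansion}
There are flat functions $U^\pm_{q,r}$ such that, for all integers $n\in[X/4,4X]$,
\[
\lambda_f(n)=\sum_\pm\sum_{q\le Q}\sum_{r\le R}\frac{\lambda_f(r)}{\sqrt r}\,\frac{S(n,r;q)}q\,
e\Big(\pm\frac{2\sqrt{nr}}q\Big)U_{q,r}^\pm\Big(\sqrt{\frac nX}\Big)+O(X^{-A}).
\]
\end{lemma}

\begin{proof}
Fix an even function $\omega\in\mathcal C_c^\infty(-1,1)$ with $\omega\ge0$ and $\omega(0)=1$, and let $W(x,z)=(x^2-z^2)\omega(x)\omega(z)$. For $h\in\mathbb Z$ consider
\[
\sum_{k\ge1,\ k\mid h}W\Big(\frac kQ,\frac h{kQ}\Big).
\]
If $h\ne0$, the involution $k\mapsto|h|/k$ changes the sign of each term, so the sum vanishes. If $h=0$, the sum is a positive number $Z\asymp Q$. Hence
\[
\lambda_f(n)=\frac1Z\sum_{k\le Q}\ \sum_{n'\equiv n\bmod k}\lambda_f(n')\,W\Big(\frac kQ,\frac{n'-n}{kQ}\Big),
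\]
where only $|n'-n|\le Q^2=X/K$ occurs. Detect the congruence by
\[
\frac1k\sum_{q\ell=k}\ \sum_{\substack{a\bmod q\\ (a,q)=1}}e\Big(\frac{a(n'-n)}q\Big),
\]
apply Lemma \ref{voronoi} to the sum over $n'$, and substitute $x=n+kQz$. With
\[
y=\sqrt{n/X},\qquad p=p(y,z)=\big(y^2+q\ell Qz/X\big)^{1/2},
\]
we obtain, up to a negligible error,
\[
\lambda_f(n)=\frac QZ\sum_{q\ell\le Q}\sum_{r\ge1}\lambda_f(r)\frac{S(n,r;q)}q
\int_{-1}^1W\Big(\frac{q\ell}Q,z\Big)\mathcal J_f\Big(\frac{2\sqrt{rX}}q\,p\Big)\dd z .
\]
The argument of $\mathcal J_f$ is exactly
\[
\frac{2\sqrt{rX}}q\,p=\frac{2\sqrt{nr}}q+\rho\,\frac{2z}{p+y},\qquad\text{where }\rho=\ell\sqrt{r/K}.
\]
So \eqref{bessel} gives the asserted formula, with the sum over all $r\ge1$, if we define
\begin{align*}
U_{q,r}^\pm(y)&=\frac QZ\sum_{\ell\le Q/q}\Big(\frac{q\rho}{2\ell Q}\Big)^{1/2}E_\ell^\pm(y),\\
E_\ell^\pm(y)&=\int_{-1}^1W\Big(\frac{q\ell}Q,z\Big)p^{-1/2}B_f^\pm\Big(\frac{2\sqrt{rX}}q\,p\Big)
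e\Big(\pm\rho\,\frac{2z}{p+y}\Big)\dd z .
\end{align*}

Let $1/2\le y\le2$ and $|z|\le1$. As $q\ell Q/X\le1/K$, we have $p\asymp1$, and all partial derivatives of $p$ are bounded. Moreover $\partial_z\big(2z/(p+y)\big)=1/p\asymp1$. Each differentiation of $E_\ell^\pm$ in $y$ costs a factor $1+\rho$, while Lemma \ref{tests}(1) saves any power of $1+\rho$. Thus every derivative of $\rho^{1/2}E_\ell^\pm$ is $O((1+\rho)^{-A})$. Since $\sum_{\ell\le Q/q}(q/(\ell Q))^{1/2}\le2$ and $\rho\ge\sqrt{r/K}$, we get
\[
\frac{\mathrm d^j}{\mathrm dy^j}U_{q,r}^\pm(y)\ll_j(1+r/K)^{-A}\qquad(j\ge0).
\]
Hence $U^\pm_{q,r}$ is flat and the terms with $r>R$ are negligible.
\end{proof}

\subsection{The phase and the weight}
Let $\psi(y)=\varphi(y^2)$. Then $\psi'(y)=cy^b$, where $b=-1$ for the logarithm and $b=2\beta-1$ otherwise. In particular $b\notin\{0,1/2\}$. Conjugating $S(X,t)$ if necessary, we assume $c>0$. Let $\Psi$ be a primitive of the inverse function of $\psi'$, so that $\Psi'(\xi)=(\xi/c)^{1/b}$ for $\xi>0$. Put
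\[
\xi_1=\tfrac12\min_{[1/2,2]}\psi',\qquad \xi_2=2\max_{[1/2,2]}\psi',\qquad
I(u;\xi)=\int_{1/2}^2u(y)\,e\big(t(\psi(y)-\xi y)\big)\dd y .
\]
The following lemma is proved in Section \ref{integrals}.

\begin{lemma}\label{integral}
Let $u\in\mathcal C_c^\infty(1/2,2)$ be flat.
\begin{enumerate}
\item For all real $\xi$ we have $I(u;\xi)\ll t^{-1/2}$.
\item For $\xi\notin[\xi_1,\xi_2]$ we have $I(u;\xi)\ll\big(t(1+|\xi|)\big)^{-A}$.
\item For $\xi\in[\xi_1,\xi_2]$ we have $\frac{\mathrm d}{\mathrm d\xi}\big(e(t\Psi(\xi))I(u;\xi)\big)\ll t^{-1/2}$.
\end{enumerate}
\end{lemma}

The function $\Psi'(\sqrt v)$ is a nonzero multiple of $v^{1/(2b)}$, and $1/(2b)\notin\{0,1\}$. So its second derivative never vanishes. By continuity there is a constant $0<c_0\le\xi_1/8$, depending only on $\varphi$, such that
\begin{equation}\label{curvature}
\Big|\frac{\partial^2}{\partial v^2}\Psi'(\sqrt v+s)\Big|\asymp1
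\qquad\text{for }\ \xi_1/2\le\sqrt v\le2\xi_2,\quad|s|\le2c_0 .
\end{equation}
The derivative has constant sign in this region.

We now remove $V$. Fix $w\in\mathcal C_c^\infty(1/2,2)$ equal to $1$ on $[1,\sqrt2]$. For real $\eta$ let
\[
S_\eta=\sum_{n\ge1}\lambda_f(n)\lambda_g(n)\,w(y_n)\,e\big(t(\psi(y_n)-\eta y_n)\big),\qquad y_n=\sqrt{n/X}.
\]
By \eqref{RS} we have $S_\eta\ll X$. Fourier inversion gives
\[
S(X,t)=\int_{\mathbb R}F(\tau)S_{\tau/t}\dd\tau,\qquad F(\tau)=\int_0^\infty V(y^2)e(\tau y)\dd y .
\]
The hypotheses on $V$ give $F(\tau)\ll(1+|\tau|)^{-1}$ and $F(\tau)\ll_j(\Delta/|\tau|)^j$. By the second bound the range $|\tau|>c_0t$ is negligible, and then by the first
\begin{equation}\label{removeV}
S(X,t)\ll1+(\log t)\sup_{|\eta|\le c_0}|S_\eta| .
\end{equation}
From now on $|\eta|\le c_0$, and all estimates are uniform in $\eta$.

\subsection{Voronoi summation and Cauchy's inequality}
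Insert Lemma \ref{expansion} in $S_\eta$, open the Kloosterman sum, and apply Lemma \ref{voronoi} and \eqref{bessel} to the sum over $n$, with $x=Xy^2$. If $m$ is the dual variable, the sum over $a\bmod q$ becomes
\[
S(0,r-m;q)=\sum_{d\mid(q,\,r-m)}d\,\mu(q/d).
\]
For a modulus $q$ and signs $\sigma,\sigma'$, put
\begin{gather*}
L=\frac{qt}{2\sqrt X},\qquad \xi(m,r)=\eta+\frac{\sigma\sqrt m+\sigma'\sqrt r}L,\\
u_{m,r}(y)=y^{1/2}w(y)\,U_{q,r}^{-\sigma'}(y)\,B_g^{-\sigma}\Big(\frac{t\sqrt m\,y}L\Big),
\qquad \mathcal I(m,r)=I\big(u_{m,r};\xi(m,r)\big).
\end{gather*}
These definitions make sense for real $m\ge1$, and both $u_{m,r}$ and $m\,\partial_mu_{m,r}$ are flat by \eqref{bessel}. Up to a negligible error, the result is
\begin{equation}\label{dual}
S_\eta=\sqrt2\,X^{3/4}\sum_{\sigma,\sigma'}\sum_{q\le Q}\frac1{q^{3/2}}\sum_{d\mid q}d\,\mu\Big(\frac qd\Big)
\sum_{r\le R}\ \sum_{\substack{m\ge1\\ m\equiv r\bmod d}}\frac{\lambda_f(r)\lambda_g(m)}{r^{1/2}m^{1/4}}\,\mathcal I(m,r).
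\end{equation}
We record that
\begin{equation}\label{Lfacts}
L\le\frac t{2\sqrt K},\qquad\frac L{qt}=\frac1{2\sqrt X}.
\end{equation}

Call a pair $(m,r)$ with $r\le R$ \emph{admissible} if $\xi(m,r)\in[\xi_1,\xi_2]$. We always have $\sqrt m\ll t(1+|\xi(m,r)|)$. So Lemma \ref{integral}(2) gives $\mathcal I(m,r)\ll t^{-A}m^{-2}$ for the other pairs, and their total contribution is negligible. Admissible pairs satisfy, for every choice of signs,
\begin{equation}\label{close}
|\sqrt m-\sqrt r|\ll L .
\end{equation}

Fix $\sigma,\sigma',q,d$, and let $\mathbf T$ be the double sum over $r$ and $m$ in \eqref{dual}, restricted to admissible pairs. We shall prove that
\begin{equation}\label{goal}
\frac{d^2}q\,|\mathbf T|^2\ll X^\varepsilon K .
\end{equation}
For $r_1\equiv r_2\bmod d$ let
\[
\mathcal H(r_1,r_2)=\sum_{m\equiv r_1\bmod d}\mathcal I(m,r_1)\overline{\mathcal I(m,r_2)},
\]
the sum being over those $m$ for which $(m,r_1)$ and $(m,r_2)$ are both admissible. By \eqref{close} only $m\ll(L+\sqrt R)^2$ occurs in $\mathbf T$. Cauchy's inequality in $m$ and \eqref{RS} therefore give
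\[
|\mathbf T|^2\ll(L+\sqrt R)\sum_{\substack{r_1,r_2\le R\\ r_1\equiv r_2\bmod d}}
\frac{|\lambda_f(r_1)\lambda_f(r_2)|}{\sqrt{r_1r_2}}\,|\mathcal H(r_1,r_2)| .
\]
Using $2|xy|\le|x|^2+|y|^2$, the symmetry of $|\mathcal H|$, and \eqref{RS} once more, we obtain
\begin{equation}\label{cauchy}
|\mathbf T|^2\ll X^\varepsilon(L+\sqrt R)\,\Omega,\qquad
\Omega=\max_{r_1\le R}\sum_{\substack{r_2\le R\\ r_2\equiv r_1\bmod d}}|\mathcal H(r_1,r_2)| .
\end{equation}

\subsection{Small moduli}
Suppose that $L\le\sqrt R/c_0$. Here it is enough to count terms. By \eqref{close}, admissible pairs satisfy $|m-r|\ll L\sqrt R$. Also $L\sqrt R/d\ge L\sqrt K/q=t/(2Q)\ge1$. So for given $r_1$ there are $O(L\sqrt R/d)$ choices of $m$, and for each of them $O(L\sqrt R/d)$ choices of $r_2$. Lemma \ref{integral}(1) gives $\Omega\ll L^2R/(d^2t)$. By \eqref{cauchy} and \eqref{Lfacts},
\[
\frac{d^2}q|\mathbf T|^2\ll X^\varepsilon\frac{L^2K^{3/2}}{qt}\ll X^\varepsilon\frac{LK^{3/2}}{\sqrt X}\ll X^\varepsilon\frac{K^2}{\sqrt X}.
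\]
Since $X>K^2$, this proves \eqref{goal}.

\subsection{Large moduli}
Suppose that $L>\sqrt R/c_0$. Put $s_r=\eta+\sigma'\sqrt r/L$, so that $|s_r|\le2c_0$. An admissible pair must then have $\sigma=+$ and $\xi_1/2\le\sqrt m/L\le2\xi_2$. For each $r$, the real numbers $x$ with $\xi(x,r)\in[\xi_1,\xi_2]$ form an interval, on which $x\asymp L^2$ and $\partial_x\xi(x,r)\ll L^{-2}$. On this interval write
\[
\mathcal I(x,r)=t^{-1/2}G_r(x)\,e\big(-t\Psi(\sqrt x/L+s_r)\big).
\]
Lemma \ref{integral}(1) gives $G_r\ll1$. We also have $G_r'\ll L^{-2}$, by part (3) applied to $u_{x,r}$ and part (1) applied to $x\,\partial_xu_{x,r}$. Thus $\|G_r\|\ll1$, and
\[
\mathcal H(r_1,r_2)=\frac1t\sum_{m\equiv r_1\bmod d}G_{r_1}(m)\overline{G_{r_2}(m)}\,e(\Phi(m)),
\qquad
\Phi(x)=t\int_{s_{r_1}}^{s_{r_2}}\Psi'\Big(\frac{\sqrt x}L+s\Big)\dd s ,
\]
where $m$ runs over an interval of length $O(L^2)$. Since $L^2\gg K>Q\ge d$, the sum has $O(L^2/d)$ terms. In particular $\mathcal H(r_1,r_1)\ll L^2/(dt)$.

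Let $r_1\ne r_2$ and $Y=t|s_{r_1}-s_{r_2}|=t|\sqrt{r_1}-\sqrt{r_2}|/L$. By \eqref{Lfacts},
\[
X^{-\varepsilon}|r_1-r_2|\le Y\le t\sqrt R/L .
\]
By \eqref{curvature} with $v=x/L^2$ we have $|\Phi''|\asymp Y/L^4$. Write $m=r_1+dj$ and apply Lemma \ref{tests}(3) to the sum over $j$, with $\Lambda=Yd^2/L^4$. This gives
\[
\mathcal H(r_1,r_2)\ll\frac1t\Big(Y^{1/2}+\frac{L^2}{d\,Y^{1/2}}\Big)
\ll\frac{X^\varepsilon}t\Big(\frac{t^{1/2}K^{1/4}}{L^{1/2}}+\frac{L^2}{d\,|r_1-r_2|^{1/2}}\Big).
\]
Summing over the nonzero multiples $r_2-r_1$ of $d$ in $[-R,R]$, and adding the diagonal term, we find
\[
\Omega\ll\frac{X^\varepsilon}t\Big(\frac{L^2}d+\frac{t^{1/2}K^{5/4}}{d\,L^{1/2}}+\frac{L^2K^{1/2}}{d^2}\Big).
\]
Now \eqref{cauchy}, $d\le q$ and \eqref{Lfacts} yield
\[
\frac{d^2}q|\mathbf T|^2
\ll X^\varepsilon\Big(\frac{L^3}t+\frac{L^{1/2}K^{5/4}}{t^{1/2}}+\frac{L^2K^{1/2}}{\sqrt X}\Big)
\ll X^\varepsilon\Big(\frac{t^2}{K^{3/2}}+K+\frac{t^2}{\sqrt{KX}}\Big).
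\]
Since $t^2=K^{5/2}$ and $X>K^2$, each term in the last bracket is at most $K$. So \eqref{goal} holds in this case too.

\subsection{Conclusion}
By \eqref{dual} and \eqref{goal},
\[
S_\eta\ll X^{3/4+\varepsilon}K^{1/2}\sum_{q\le Q}\frac1q\sum_{d\mid q}1\ll t^{2/5}X^{3/4+\varepsilon}.
\]
Theorem \ref{main} now follows from \eqref{removeV}. \qed

\section{Estimation of the integral}\label{integrals}

\begin{proof}[Proof of Lemma \ref{integral}]
Since $b\ne0$, the function $\psi''(y)=cby^{b-1}$ has no zero on $(0,\infty)$. So (1) follows from Lemma \ref{tests}(2). If $\xi\notin[\xi_1,\xi_2]$, then $|\psi'(y)-\xi|\gg1+|\xi|$ on $[1/2,2]$, and (2) follows from Lemma \ref{tests}(1) with $T=t(1+|\xi|)$.

For (3) we use a standard device from the theory of oscillatory integrals (compare \cite[\S1.1]{Sog}). Let $\xi\in[\xi_1,\xi_2]$ and $y_0=\Psi'(\xi)$. Then $y_0\asymp1$ and $\psi'(y_0)=\xi$, so
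\[
\psi'(y)-\xi=(y-y_0)D(y),\qquad D(y)=\int_0^1\psi''\big(y_0+s(y-y_0)\big)\dd s .
\]
Here $D$ is flat and $|D|\asymp1$. Differentiating under the integral sign and integrating by parts once, we get
\begin{align*}
e(-t\Psi(\xi))\frac{\mathrm d}{\mathrm d\xi}\big(e(t\Psi(\xi))I(u;\xi)\big)
&=-2\pi it\int_{1/2}^2u(y)(y-y_0)\,e\big(t(\psi(y)-\xi y)\big)\dd y\\
&=-\int_{1/2}^2\frac{u(y)}{D(y)}\,\frac{\partial}{\partial y}e\big(t(\psi(y)-\xi y)\big)\dd y\\
&=I\big((u/D)';\xi\big).
\end{align*}
The function $(u/D)'$ is flat and compactly supported in $(1/2,2)$, so this is $O(t^{-1/2})$ by (1).
\end{proof}

\end{document}
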